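\documentclass[10pt]{article}

\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\conv}{conv}

\title{The optimal rate of degeneration in the longest-edge\\ bisection of tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After $n$ longest-edge bisections of a tetrahedron, with ties resolved arbitrarily, the diameter is shown to be at most $3\cdot2^{(3-n)/4}$ times the initial one. Hence every descendant $T$ satisfies $|T|\ge c\,h_T^4$, where $c>0$ depends only on the initial tetrahedron. The exponents are optimal: Korotov's recent example loses shape regularity and both angle conditions at the fastest possible rate. We also construct a three-parameter family of tetrahedra in which the same three failures occur, for almost all parameters, without any ties.
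\end{abstract}

\noindent\textbf{Keywords.} longest-edge bisection; tetrahedron; mesh degeneration; rate of convergence; minimum spanning tree; angle conditions.

\noindent\textbf{AMS classification.} 65M50, 65N50, 65N30.

\section{Introduction}

Longest-edge bisection refines a simplex by cutting it through the midpoint of one of its longest edges. For triangles the angles stay bounded away from zero, only finitely many shapes appear, and the diameters after $n$ steps are of order $2^{-n/2}$ \cite{RS,Stynes,Adler}. For tetrahedra, Kearfott \cite{Kearfott} proved that $n$ steps reduce the diameter at least by the factor $(\sqrt3/2)^{\lfloor n/3\rfloor}$, which is about $0.953^n$. Shape regularity is equivalent to the order $2^{-n/3}\approx0.794^n$. Marked-edge schemes achieve this order \cite{AMP}, and the corresponding question for the geometric rule was studied numerically in \cite{RL,HKK}.

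Korotov \cite{Korotov} answered that question negatively. In his example the diameters are of order $2^{-n/4}\approx0.841^n$, and the normalized volume, one dihedral angle, and the supplement of another decay like $2^{-n/4}$. Every second step involves a tie between longest edges. Adiprasito, Kalmanovich, and Solomon \cite{AKS} found the same example independently. They also obtained a one-parameter family of tetrahedra that degenerates without ties, through a recurrence of $32$ bisections, and an open set of degenerating $4$-simplices. Explicit examples in all higher dimensions are given in \cite{KK}. These papers exhibit degeneration, but do not bound its speed.

This note determines the worst possible speed in three dimensions. Theorem~\ref{thm:rate} replaces Kearfott's rate by $2^{-n/4}$ for every tetrahedron and every way of breaking ties, and so shows that all three rates in \cite{Korotov} are optimal. The proof follows the weight of a minimum spanning tree on the four vertices. Theorem~\ref{thm:family} then enlarges the tie-free family of \cite{AKS} from one parameter to three, in the five-dimensional space of tetrahedral shapes. Whether a full open set of tetrahedra degenerates is not decided here.

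\section{A spanning-tree estimate}

A \emph{branch} is a sequence of tetrahedra $T_0\supset T_1\supset\cdots$ in which $T_{n+1}$ is one of the two children obtained by bisecting some longest edge of $T_n$. We write $h_T$ for the diameter of $T$, $|T|$ for its volume, and $[XY]=|X-Y|^2$. The \emph{weight} of a set of edges is the sum of their squared lengths. Let $W(T)$ be the least weight of a spanning tree on the vertices of $T$. Any two vertices are joined by at most three edges of the tree, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:compare}
\tfrac13h_T^2\le W(T)\le3h_T^2 .
\end{equation}

If $Z$ is the midpoint of $XY$, the parallelogram law gives, for every point $V$,
\begin{equation}\label{eq:median}
[ZX]+[ZV]=\tfrac12\bigl([VX]+[VY]\bigr).
\end{equation}
In particular, $[VX]+[VY]\ge\frac12[XY]$. If a tetrahedron $XYUV$ is bisected along $XY$, then the star with center $Z$ shows that both children $T'$ satisfy
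\begin{equation}\label{eq:star}
W(T')\le\tfrac12\bigl([UX]+[UY]+[VX]+[VY]\bigr)-\tfrac14[XY].
\end{equation}
For a triangle, the analogue of $W$ is the sum of the squares of the two shorter sides, and by \eqref{eq:median} each bisection at least halves it. This is a simple way to see the planar rate of \cite{Stynes,Adler}. In space the following holds.

\begin{lemma}[Decay of the tree weight]\label{lem:tree}
For every branch there is $j\in\{1,2,3,4\}$ such that
\[
\boxed{W(T_j)\le2^{-j/2}\,W(T_0).}
\]
\end{lemma}

\begin{proof}
Write $W_j=W(T_j)$ and $W=W_0$. We show that one of the inequalities
\[
W_1\le\tfrac23W,\qquad W_2\le\tfrac12W,\qquad W_3\le\tfrac13W,\qquad W_4\le\tfrac14W
\]
holds. Let $T_0=ABCD$, let the edge $AB$ be bisected at $M$, and let $T_1=MBCD$. Put
\[
(a,b,c,d,e,f)=([AB],[AC],[AD],[BC],[BD],[CD]),
\]
\[
p=[MC]=\frac{b+d}2-\frac a4,\qquad q=[MD]=\frac{c+e}2-\frac a4 .
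\]
Then $a\ge b,c,d,e,f$. Moreover, $b+d\ge a/2$, $c+e\ge a/2$, and $p,q\le3a/4$. The edge $AB$ in a spanning tree can always be replaced by $AC$ or $BC$, so it may be omitted. Listing the remaining trees gives
\begin{equation}\label{eq:W}
W=\min\bigl\{\min(b,c)+d+e,\ \ b+c+\min(d,e),\ \ \min(b,c)+\min(d,e)+f\bigr\}.
\end{equation}
Up to interchanging $C$ and $D$, the edge bisected in $T_1$ is $BC$, $CD$, $MC$, or $MB$. Let $N$ be its midpoint.

\medskip\noindent\emph{Case 1: the second edge is $BC$.}
Here $d\ge e,f$. Thus \eqref{eq:W} is $e$ plus the sum of the two smallest of $b,c,f$, that is,
\[
W=e+\min(c,f)+\min\bigl(b,\max(c,f)\bigr).
\]
The child is $T_2=MNDZ$ with $Z\in\{B,C\}$, and
\[
[NZ]=\frac d4,\qquad[NM]=\frac b4,\qquad[ND]=\frac{e+f}2-\frac d4,\qquad[MD]=q .
\]
The edge $NZ$ and any two sides of the triangle $MND$ form a spanning tree. Hence $W_2$ is at most each of
\[
U_1=\frac{e+f}2+\frac b4,\qquad U_2=\frac{c+e}2+\frac{b+d-a}4,\qquad U_3=\frac{c+e+f}2+\frac e2-\frac a4 .
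\]
If $b\le2\max(c,f)$, then
\[
\min(U_1,U_2)\le\frac{e+\min(c,f)}2+\frac b4\le\frac W2 .
\]
Otherwise $c,f<b/2\le a/2$ and $W=c+e+f$. We may assume that $U_2>W/2$ and $U_3>W/2$, which means
\[
p>f+\frac a4,\qquad e>\frac a2 .
\]

If $Z=B$, then $BD$ is the only longest edge of $T_2$. Indeed, $[MB],[NB],[NM]\le a/4<e$, while $q<e$ and $[ND]<e$ because $c,f<e$. By \eqref{eq:star},
\[
W_3\le\frac12\Bigl(\frac{c+e}2+\frac{e+f}2\Bigr)-\frac e4=\frac W4 .
\]

If $Z=C$, then $MC$ is the only longest edge of $T_2$. Indeed, $[NM]$, $[NC]$, $[CD]$, and $[ND]\le f/2+d/4$ are all at most $f+a/4<p$, and $q<p$ because $c<b$ and $e\le d$. By \eqref{eq:star},
\[
W_3\le\frac12\Bigl(\frac{b+d}4+q+f\Bigr)-\frac p4=\frac{c+e}4+\frac f2-\frac a{16}\le\frac W3 .
\]
The last step uses $f/6\le a/12\le(c+e)/12+a/16$.

\medskip\noindent\emph{Case 2: the second edge is $CD$.}
By symmetry, let $T_2=MBND$. Since $f\ge d,e$, formula \eqref{eq:W} gives $W=b+c+d+e-\mu$, where $\mu=\max(b,c,d,e)$. We have
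\[
[MB]=\frac a4,\qquad[ND]=\frac f4,\qquad[MN]=\frac{W+\mu-a-f}4,\qquad[NB]=\frac{d+e}2-\frac f4 .
\]
The path $BMND$ has weight $(W+\mu)/4$, so we may assume $\mu>W$. From $[MN]\ge0$ and $\mu\le a$ we obtain $W\ge f$. Hence $\mu>d,e$, and $\mu$ equals $b$ or $c$.

If $\mu=b$, then $W=c+d+e<b\le a$, and the path $DMNB$ gives
\[
W_2\le\frac W2+\frac{e-f}2+\frac{W+b-2a}4\le\frac W2 .
\]

Let $\mu=c$, and put $s=b+d$. Then
\begin{equation}\label{eq:critical}
W=s+e<c\le a,\qquad e<\frac a2\le s .
\end{equation}
The path $CMBD$ gives $W_1\le s/2+e$, which is at most $2W/3$ when $e\le s/2$. It remains to treat $e>s/2$. In that case $e>a/4$, and
\[
q>\frac{s+2e}2-\frac a4\ge e,\qquad[NB]\le\frac d4+\frac e2<e,\qquad[MN]<\frac a4,\qquad[ND]\le\frac a4 .
\]
Therefore $MD$ is the only longest edge of $T_2$. Let $J$ be its midpoint, so that $T_3=JNBZ$ with $Z\in\{M,D\}$. The new edges satisfy
\[
[JZ]=\frac q4,\qquad[JN]=\frac p4,\qquad[JB]=\frac a8+\frac e2-\frac q4<\frac a8+\frac e4 .
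\]
All three values are smaller than $a/4\le[BZ]$. Also $[NZ]<[BZ]$ for either $Z$. Hence the fourth bisected edge is $BZ$ or $BN$. Call its midpoint $I$.

If this edge is $BZ$, take the tree formed by its retained half, $IJ$, and $JN$. By \eqref{eq:median},
\[
W_4\le\frac{[JB]+[JZ]}2+[JN]=\frac a{16}+\frac e4+\frac p4=\frac s8+\frac e4\le\frac W4 .
\]
If it is $BN$, take its retained half, $IJ$, and $JZ$. By \eqref{eq:critical} we have $p+q=(W+c-a)/2\le W/2$, $a\le2s$, and $e\le W/2$. Thus
\[
W_4\le\frac{[JB]+[JN]}2+[JZ]=\frac a{16}+\frac e4+\frac{p+q}8\le\frac{s+e}8+\frac e8+\frac W{16}\le\frac W4 .
\]

\medskip
For the last two cases we use the following consequence of \eqref{eq:W}: if $d,e,f\le\lambda\le\max(b,c)$, then
\begin{equation}\label{eq:lower}
W\ge\min(b,c)+d+e+f-\lambda .
\end{equation}

\medskip\noindent\emph{Case 3: the second edge is $MC$.}
Now $p\ge d,e,f$, so $b=2p+a/2-d\ge p+a/2$. In particular, $p\le a/2$. By \eqref{eq:star},
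\[
W_2\le\frac12\Bigl(\frac a4+d+q+f\Bigr)-\frac p4=\frac{c+e}4+\frac{d+f}2-\frac p4 .
\]
Together with \eqref{eq:lower} for $\lambda=p$, this gives
\[
2W-4W_2\ge2\min(b,c)+e-c-p .
\]
If $c\le b$, the right-hand side is $c+e-p\ge0$. If $b\le c$, it is at least $(2p+a)-c-p\ge0$.

\medskip\noindent\emph{Case 4: the second edge is $MB$.}
Now $d,e,f,p,q\le a/4$, and therefore $b,c\ge a/4$. By symmetry, let $b\le c$. Then $2p\le b-a/4$. Averaging the bounds $q\le2p+2f$ and $q\le a/4$ gives $q\le p+f+a/8$. Hence, by \eqref{eq:star} and by \eqref{eq:lower} with $\lambda=a/4$,
\[
2W_2\le p+q+d+e-\frac a8\le2p+d+e+f\le b+d+e+f-\frac a4\le W .\qedhere
\]
\end{proof}

\section{The optimal rate of degeneration}

Let $\vartheta(T)=|T|/h_T^3$ be the normalized volume. A family of tetrahedra is \emph{shape regular} if $\vartheta$ has a positive lower bound on it. It satisfies the \emph{minimum-angle}, respectively \emph{maximum-angle}, \emph{condition} if all its face and dihedral angles stay away from $0$, respectively from $\pi$. Along a branch we write $h_n=h_{T_n}$.

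\begin{theorem}[Sharp bounds]\label{thm:rate}
For every tetrahedron $T_0$, every branch starting at $T_0$, and every $n\ge0$,
\begin{align}
h_n&\le3\cdot2^{(3-n)/4}\,h_0,\label{eq:diam}\\
\frac{|T_n|}{h_n^4}&\ge\frac1{648}\,\frac{|T_0|}{h_0^4},\label{eq:fourth}\\
\vartheta(T_n)&\ge\frac{\vartheta(T_0)}{129}\,2^{-n/4}.\label{eq:vol}
\end{align}
Moreover, every face angle and every dihedral angle $\theta$ of $T_n$ satisfies
\begin{equation}\label{eq:angles}
\min(\theta,\pi-\theta)\ge\frac{6\,\vartheta(T_0)}{129}\,2^{-n/4}.
\end{equation}
Whatever the constants, the power $4$ in \eqref{eq:fourth} cannot be lowered, and the rate $2^{-n/4}$ cannot be improved in \eqref{eq:diam}, in \eqref{eq:vol}, or for either term of \eqref{eq:angles}.
\end{theorem}

\begin{proof}
Repeated use of Lemma~\ref{lem:tree} gives indices $0=n_0<n_1<\cdots$ with gaps at most $4$ such that $W(T_{n_i})\le2^{-n_i/2}W(T_0)$. Given $n$, choose $n_i$ with $n-3\le n_i\le n$. The tetrahedra are nested, so \eqref{eq:compare} yields
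\[
h_n^2\le h_{n_i}^2\le3W(T_{n_i})\le9\cdot2^{(3-n)/2}h_0^2 .
\]
This is \eqref{eq:diam}. Since $|T_n|=2^{-n}|T_0|$, its fourth and third powers give \eqref{eq:fourth} and \eqref{eq:vol}; here $3^4\cdot2^3=648$ and $3^3\cdot2^{9/4}<129$.

For a face angle $\theta$ of $T$, the number $6|T|$ is the product of $\sin\theta$, the two sides enclosing the angle, and an altitude. For a dihedral angle, it is the product of $\sin\theta$, the length of the edge, and the distances of the other two vertices from the line of that edge. In both cases $\sin\theta\ge6\vartheta(T)$, and \eqref{eq:angles} follows.

For sharpness we use \cite[Lemma~2.1 and Theorem~3.1]{Korotov}. They provide a branch for which, with $a=2^{-m}$,
\[
|T_{2m}|=\frac{\sqrt7}{12}a^2,\qquad h_{2m}^2=a(2+a).
\]
In this branch $T_{2m}$ has the dihedral angle $\arctan\sqrt{8a/7}$, and $T_{2m+1}$ has a dihedral angle $\Theta$ with $\pi-\Theta\sim4\sqrt{a/7}$. Thus each bound is attained up to a constant factor.
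\end{proof}

\section{The eight-step longest-edge bisection}

We turn to degeneration that does not depend on ties. For $t\ge4$, let $G(t;\alpha,\beta)=\conv\{A,B,C,D\}$, where
\begin{equation}\label{eq:family}
A=(0,0,-1),\quad B=(0,0,1),\quad C=(\sqrt t,0,\alpha),\quad D=\Bigl(-\frac{\sqrt t}2,\frac{\sqrt{7t}}2,\beta\Bigr).
\end{equation}
Its projection along $AB$ is a triangle with squared sides $t,2t,4t$. This is similar to one half of the base triangle in \cite{Korotov}, whose planar recurrence underlies the construction below. The heights $(\alpha,\beta)$ range over the parallelogram
\[
\Pi=\{(\alpha,\beta):\ |3\alpha-\beta|\le2,\ |5\alpha+3\beta|\le4\}.
\]
Reflection in the horizontal plane maps $G(t;\alpha,\beta)$ to $G(t;-\alpha,-\beta)$. For $\beta\ge0$ define
\begin{equation}\label{eq:Phi}
\Phi(\alpha,\beta)=
\begin{cases}
(\beta,\ -2\alpha-\beta)&\text{if }\alpha+2\beta\le1\quad\text{(case I)},\\
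(\alpha+\beta-1,\ \alpha-\beta+1)&\text{if }\alpha+2\beta>1\quad\text{(case II)},
\end{cases}
\end{equation}
and for $\beta<0$ put $\Phi(\alpha,\beta)=\Phi(-\alpha,-\beta)$. Call $(\alpha,\beta)$ \emph{generic} if $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. This excludes only countably many lines.

\begin{lemma}[Exact recurrence]\label{lem:recurrence}
Let $t\ge4$ and $(\alpha,\beta)\in\Pi$. Then $\Phi(\alpha,\beta)\in\Pi$, and eight longest-edge bisections give, up to congruence,
\[
\boxed{G(t;\alpha,\beta)\longrightarrow\tfrac18\,G\bigl(2t;\Phi(\alpha,\beta)\bigr).}
\]
If $(\alpha,\beta)$ is generic, then so is $\Phi(\alpha,\beta)$, and the longest edge is unique at all eight steps.
\end{lemma}

\begin{proof}
We may assume $\beta\ge0$. This half of $\Pi$ has the vertices $(\pm\frac23,0)$, $(\frac57,\frac17)$, and $(-\frac17,\frac{11}7)$. Evaluation at these vertices gives
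\begin{equation}\label{eq:ranges}
\begin{gathered}
-\tfrac23\le\alpha\le\tfrac57,\qquad0\le\beta\le\tfrac{11}7,\qquad-\tfrac23\le\alpha+\beta\le\tfrac{10}7,\qquad|\alpha-\beta|\le\tfrac{12}7,\\
|1-2\alpha-\beta|\le\tfrac73,\qquad-\tfrac23\le\alpha+2\beta\le3,\qquad4\alpha+\beta\le3 .
\end{gathered}
\end{equation}

\emph{Invariance.} Let $(\alpha',\beta')=\Phi(\alpha,\beta)$. In case I,
\[
3\alpha'-\beta'=2(\alpha+2\beta),\qquad5\alpha'+3\beta'=-2(3\alpha-\beta).
\]
In case II,
\[
3\alpha'-\beta'=2(\alpha+2\beta)-4,\qquad5\alpha'+3\beta'=2(4\alpha+\beta)-2,
\]
and $4\alpha+\beta=(3\alpha-\beta)+(\alpha+2\beta)>-1$. Hence \eqref{eq:ranges} gives $(\alpha',\beta')\in\Pi$ in both cases. Both formulas in \eqref{eq:Phi} are invertible affine maps with integer coefficients, so they preserve genericity.

\emph{The bisections.} These are listed in Table~\ref{tab:steps}. An edge has \emph{type} $(\ell,z)$ if its horizontal projection has squared length $\ell t$ and its endpoints differ in height by $|z|$. Its squared length is then $\ell t+z^2$. Put $D'=2B-D$. The homothety with center $D$ and ratio $2$ maps the tetrahedron $RBQS$ retained at step~3 onto $ABCD'$, and steps 4--8 are carried out on this enlarged copy.

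\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccl}
\toprule
Step&Edge&Midpoint&Retained&Types of the new edges\\
\midrule
0&&&$ABCD$&$AB\,(0,2)$,\ \ $AC\,(1,1+\alpha)$,\ \ $BC\,(1,1-\alpha)$,\\
&&&&$AD\,(2,1+\beta)$,\ \ $BD\,(2,1-\beta)$,\ \ $CD\,(4,\alpha-\beta)$\\
1&$CD$&$Q$&$ABQD$&$QD\,(1,\frac{\alpha-\beta}2)$,\ \ $QA\,(\frac12,\frac{2+\alpha+\beta}2)$,\ \ $QB\,(\frac12,\frac{2-\alpha-\beta}2)$\\
2&$AD$&$R$&$RBQD$&$RD\,(\frac12,\frac{1+\beta}2)$,\ \ $RB\,(\frac12,\frac{3-\beta}2)$,\ \ $RQ\,(\frac14,\frac{1+\alpha}2)$\\
3&$BD$&$S$&$RBQS\sim ABCD'$&$AD'\,(2,3-\beta)$,\ \ $BD'\,(2,1-\beta)$,\ \ $CD'\,(2,2-\alpha-\beta)$\\
4&$AD'$&$M$&$MBCD'$&$MD'\,(\frac12,\frac{3-\beta}2)$,\ \ $MB\,(\frac12,\frac{1+\beta}2)$,\ \ $MC\,(1,\frac{1-2\alpha-\beta}2)$\\
5&$CD'$&$K$&$MBCK$&$KC\,(\frac12,\frac{2-\alpha-\beta}2)$,\ \ $KB\,(1,\frac{\alpha-\beta}2)$,\ \ $KM\,(\frac14,\frac{1+\alpha}2)$\\
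6&$BC$&$J$&$MJCK$ (I)&$JB$ or $JC\,(\frac14,\frac{1-\alpha}2)$,\\
&&&$MBJK$ (II)&$JK\,(\frac12,\frac{1-\beta}2)$,\ \ $JM\,(\frac12,\frac{\alpha+\beta}2)$\\
7 (I)&$MC$&$X$&$MJXK$&$XM\,(\frac14,\frac{1-2\alpha-\beta}4)$,\ \ $XJ\,(\frac18,\frac{1+\beta}4)$,\ \ $XK\,(\frac18,\frac{3-\beta}4)$\\
7 (II)&$KB$&$Y$&$MYJK$&$YK\,(\frac14,\frac{\alpha-\beta}4)$,\ \ $YJ\,(\frac18,\frac{2-\alpha-\beta}4)$,\ \ $YM\,(\frac18,\frac{2+\alpha+\beta}4)$\\
8 (I)&$JK$&$N$&$XNJM$&\\
8 (II)&$JM$&$N$&$NYJK$&\\
\bottomrule
\end{tabular}
\caption{The eight bisections, in cases I and II of \eqref{eq:Phi}.}
\label{tab:steps}
\end{table}

\emph{Admissibility.} At steps $1,\dots,8$, the largest value $\ell_*$ of $\ell$ in the tetrahedron to be bisected is $4,2,2,2,2,1,1,\frac12$. Every edge with $\ell<\ell_*$ satisfies $z^2<4(\ell_*-\ell)$. This is clear for $AB$. For the other such edges, \eqref{eq:ranges} gives
\[
\begin{array}{ll@{\qquad}ll}
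\text{step 1:}&\ell\le2,\ |z|\le\frac{18}7;&\text{steps 2--5:}&\ell\le1,\ |z|\le\frac{12}7;\\[3pt]
\text{steps 6, 7:}&\ell\le\frac12,\ |z|\le\frac43;&\text{step 8:}&\ell\le\frac14,\ |z|\le\frac67.
\end{array}
\]
Since $t\ge4$, these edges have squared length less than $\ell_*t$. It therefore suffices to compare $|z|$ among the edges with $\ell=\ell_*$. At steps 1, 3, and 7 there is only one such edge. The remaining comparisons are as follows.
\begin{itemize}
\item Step 2: $1+\beta\ge|1-\beta|$, because $\beta\ge0$.
\item Step 4: $3-\beta>|1-\beta|$ and $3-\beta>2-\alpha-\beta>0$.
\item Step 5: $2-\alpha-\beta\ge|1-\beta|$, because $\alpha<1$ and $\alpha+2\beta\le3$.
\item Step 6: $2-2\alpha\ge|1-2\alpha-\beta|$, because $\beta>-1$ and $4\alpha+\beta\le3$. Also $2-2\alpha\ge|\alpha-\beta|$, because $\alpha+\beta<2$ and $3\alpha-\beta\le2$.
\item Step 8: $4([JK]-[JM])=(1+\alpha)(1-\alpha-2\beta)$, so $JK$ is longest in case I and $JM$ in case II.
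\end{itemize}
Equality can occur only on lines with rational coefficients. Thus there are no ties for generic $(\alpha,\beta)$.

\emph{The final tetrahedron.} Recall that $A=-B$. In case I, the map $x\mapsto4x-2C-D'$ sends $X,N,J,M$ to
\[
A,\qquad B,\qquad D,\qquad-2C-D .
\]
In case II, the map $x\mapsto4x-B-C-D'$ sends $N,Y,J,K$ to
\[
A,\qquad B,\qquad C+D-B,\qquad C-D+B .
\]
In both cases the horizontal projections of the last two points have squared norms $2t$ and $4t$ and squared distance $8t$. Their heights are the two coordinates of $\Phi(\alpha,\beta)$. Hence the image is congruent to $G(2t;\Phi(\alpha,\beta))$, and the total enlargement is by the factor $2\cdot4=8$.
\end{proof}

\section{Violation of regularity and angle conditions without ties}

\begin{theorem}[A three-parameter family]\label{thm:family}
Let $t\ge4$ and $(\alpha,\beta)\in\Pi$. Then $G(t;\alpha,\beta)$ has a branch along which $\vartheta(T_n)$ is of exact order $2^{-n/16}$ and both angle conditions fail. If $(\alpha,\beta)$ is generic, every tetrahedron of this branch has a unique longest edge.
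\end{theorem}

\begin{proof}
Iterate Lemma~\ref{lem:recurrence}. Then $T_{8m}$ is congruent to $8^{-m}G(t_m;\alpha_m,\beta_m)$, where $t_m=2^mt$ and $(\alpha_m,\beta_m)\in\Pi$. The last assertion follows at once. The squared diameter of $G(t_m;\alpha_m,\beta_m)$ is $4t_m+(\alpha_m-\beta_m)^2\in[4t_m,5t_m]$, so $h_{8m}$ is of exact order $2^{-5m/2}$. By monotonicity, $h_n$ is of exact order $2^{-5n/16}$. Hence $\vartheta(T_n)=2^{-n}|T_0|/h_n^3$ is of exact order $2^{-n/16}$.

The tetrahedron $T_{8m+5}$ is similar to $MBCK$ in Table~\ref{tab:steps}, with parameter $t_m$. Its heights are bounded. After scaling by $t_m^{-1/2}$, it converges to a nondegenerate planar trapezoid with bases $BC$, $MK$ and diagonals $MC$, $KB$. Therefore the dihedral angle at $BC$ tends to $0$, and the one at $MC$ tends to $\pi$.
\end{proof}

In \eqref{eq:family}, $AB$ is the unique shortest edge. Consequently the similarity class determines $t$ and $\pm(\alpha,\beta)$, and the family has dimension three in the space of shapes.

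\begin{remark}
The point $(0,0)$ is fixed by $\Phi$. Its only tie is $AD=BD$ at step~2, and the two choices give mirror images. Hence the tetrahedron $G(4;0,0)$, with
\[
([AB],[AC],[AD],[BC],[BD],[CD])=(4,5,9,5,9,16),
\]
has a degenerating branch under every tie-breaking rule.

The point $(\frac{11}{23},\frac7{23})$ has period four under $\Phi$ and recovers the tie-free example of \cite[Section~3.3]{AKS}. For small values of their parameter, the tetrahedra given there are similar to $MBJK$ at this point. The additional two parameters are obtained by giving up periodicity: the child is selected at step~6 so that the expanding map $\Phi$ folds $\Pi$ into itself.
\end{remark}

\section{Conforming partitions}

The face-to-face algorithm \cite{KKK,HKK} selects a longest edge of the whole partition and bisects every tetrahedron containing it. That edge is longest in each of these tetrahedra, so every element lies on a branch starting at an initial element.

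\begin{corollary}
For every finite face-to-face tetrahedral partition $\mathcal T_0$ there is $c>0$ such that each element $T$ produced by the algorithm satisfies
\[
|T|\ge c\,h_T^4,
\]
and all its face and dihedral angles lie in $[c\,h_T,\ \pi-c\,h_T]$. If $\mathcal T_0$ contains $G(t;\alpha,\beta)$ with $t\ge4$ and generic $(\alpha,\beta)\in\Pi$, then every infinite run of the algorithm violates shape regularity and both angle conditions.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:fourth} and $\sin\theta\ge6\vartheta(T)$. By \eqref{eq:diam}, only finitely many descendants have diameter above any given positive number. Each step removes an element of maximal diameter, so the mesh size tends to zero and every element is eventually bisected. The tetrahedra in Theorem~\ref{thm:family} can be bisected in only one way. Hence all of them occur.
\end{proof}

The power $4$ is optimal here as well, because the extremal branch is realized by conforming partitions in \cite[Section~4]{Korotov}.

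\section{Conclusion}

Longest-edge bisection of tetrahedra does not preserve the regularity estimate $|T|\ge c\,h_T^3$, but it always yields $|T|\ge c\,h_T^4$, and no smaller power works in general. No tie-breaking rule restores regularity on the family \eqref{eq:family} with generic heights in $\Pi$, which has codimension two. Two questions remain open. The first is whether the degenerating tetrahedra have positive measure, as degenerating $4$-simplices do \cite{AKS}. The second is the fastest decay of $\vartheta(T_n)$ along branches without ties, which by Theorems~\ref{thm:rate} and~\ref{thm:family} lies between $2^{-n/4}$ and $2^{-n/16}$.

\begin{thebibliography}{99}\small

\bibitem{AKS} K.~A. Adiprasito, D.~Kalmanovich, and Y.~Solomon, Degenerating orbits of the Longest Edge Bisection process, arXiv:2609.08846 (2026).

\bibitem{Adler} A.~Adler, On the bisection method for triangles, \emph{Math. Comp.} 40 (1983), 571--574.

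\bibitem{AMP} D.~N. Arnold, A.~Mukherjee, and L.~Pouly, Locally adapted tetrahedral meshes using bisection, \emph{SIAM J. Sci. Comput.} 22 (2000), 431--448.

\bibitem{HKK} A.~Hannukainen, S.~Korotov, and M.~K\v{r}\'{\i}\v{z}ek, On numerical regularity of the face-to-face longest-edge bisection algorithm for tetrahedral partitions, \emph{Sci. Comput. Program.} 90 (2014), 34--41.

\bibitem{Kearfott} R.~B. Kearfott, A proof of convergence and an error bound for the method of bisection in $\mathbb R^n$, \emph{Math. Comp.} 32 (1978), 1147--1153.

\bibitem{Korotov} S.~Korotov, The longest-edge bisection algorithm may produce degenerating tetrahedra, arXiv:2608.23139 (2026).

\bibitem{KK} S.~Korotov and M.~K\v{r}\'{\i}\v{z}ek, The longest-edge bisection algorithm may produce degenerating simplices in higher dimensions, arXiv:2611.37122 (2026).

\bibitem{KKK} S.~Korotov, M.~K\v{r}\'{\i}\v{z}ek, and A.~Krop\'a\v{c}, Strong regularity of a family of face-to-face partitions generated by the longest-edge bisection algorithm, \emph{Comput. Math. Math. Phys.} 48 (2008), 1687--1698.

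\bibitem{RL} M.-C. Rivara and C.~Levin, A 3-D refinement algorithm suitable for adaptive and multi-grid techniques, \emph{Comm. Appl. Numer. Methods} 8 (1992), 281--290.

\bibitem{RS} I.~G. Rosenberg and F.~Stenger, A lower bound on the angles of triangles constructed by bisecting the longest side, \emph{Math. Comp.} 29 (1975), 390--395.

\bibitem{Stynes} M.~Stynes, On faster convergence of the bisection method for all triangles, \emph{Math. Comp.} 35 (1980), 1195--1201.

\end{thebibliography}

\end{document}
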